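\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}
\newcommand{\out}{\mathrm{out}}

\title{\bf Frame Matroids, Spanning Trees, and the Complexity of Exchange Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Two partitions of a graph into spanning trees can always be joined by symmetric exchanges. We show that the least number of exchanges is NP-hard to compute, and even to approximate within a factor $r^{1-\epsilon}$, where $r$ is the rank. This holds for two trees, and for partitions which differ in boundedly many edges. It also holds for bicircular matroids, where the exponent is best possible.
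\end{abstract}

\section{Introduction}

Our reference for matroids is \cite{Oxl}. Graphs may have loops and parallel edges. Let $\B=(B_1,\dots,B_k)$ be a sequence of bases of a matroid $M$ of rank $r$. Suppose that $e\in B_i$ and $f\in B_j$, where $i\ne j$, and that $B_i-e+f$ and $B_j-f+e$ are bases. Replacing $B_i$ and $B_j$ by these two bases is a {\bf symmetric exchange}, and we say that it {\bf moves} $e$ and $f$. The {\bf exchange distance} $d(\B,\B')$ is the least number of symmetric exchanges which turn $\B$ into $\B'$, or $\infty$ if this cannot be done. Two sequences are {\bf compatible} if each element occurs equally often in both.

White \cite{Whi} conjectured that compatible sequences are always at finite distance. Larson \cite{Lar} recently found a binary counterexample with $k=2$. The conjecture does hold for graphic matroids, by Farber, Richter and Shank \cite{FarRicSha} for $k=2$ and by Blasiak \cite{Bla} for all $k$, and McGuinness \cite{McG} extended it to frame matroids satisfying a linearity condition. For such classes one can go on to ask how large the distance is, and whether it can be computed. On the first question, the graphic case of a conjecture of Hamidoune (see \cite{CorMor}) remains open.

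\begin{conjecture}[Hamidoune, graphic case]\label{con-ham}
Compatible pairs of bases of a graphic matroid of rank $r$ are at distance at most $r$.
\end{conjecture}

B\'erczi, M\'atrav\"olgyi and Schwarcz proved the bound $r$ for wheels and for strongly base orderable matroids \cite{BMS1}. For pairs of bases in a regular matroid, they gave a polynomial algorithm which finds a sequence of at most $2r^2$ exchanges \cite{BMS2}. For split matroids, B\'erczi and Schwarcz \cite{BerSch} showed that a {\it shortest} sequence between two pairs can be found in polynomial time; longer base sequences in that class are studied in \cite{BaiZha}. To our knowledge it has not been determined whether the distance can be computed, or well approximated, for spanning trees. In this paper we settle that problem. We do not decide Conjecture \ref{con-ham}.

\subsection{Frame Matroids}

A {\bf biased graph} $\Omega=(G,\C)$ consists of a graph $G$ and a set $\C$ of its cycles, called {\bf balanced}, such that no theta subgraph contains exactly two balanced cycles. {\it Throughout, no loop is balanced.} A set of edges is independent in the {\bf frame matroid} $M(\Omega)$ if each component of the subgraph it forms has at most one cycle, and has no balanced cycle \cite{Zas}.

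Two choices of $\C$ concern us most. If $\C=\emptyset$, then $M(\Omega)$ is the {\bf bicircular matroid} of $G$. It is transversal, and hence strongly base orderable. If $\C$ consists of all cycles other than loops, then $M(\Omega)$ is the graphic matroid of the graph $G^+$ obtained by adding a new vertex $o$ and replacing each loop at a vertex $v$ by an edge $vo$.

\subsection{The Main Theorem}

An algorithm {\bf approximates} the distance $d$ within a factor $f$ if it returns a number between $d$ and $fd$.

\begin{theorem}\label{the-main}
Fix $k\ge2$ and $0<\epsilon<\frac12$. Consider graphic matroids, or bicircular matroids, given by a graph together with two partitions $\B,\B'$ of its edges into $k$ bases.
\begin{itemize}
\item[a)] It is NP-hard to distinguish between $d(\B,\B')\le r^{\epsilon}$ and $d(\B,\B')>r^{1-\epsilon}$.
\item[b)] Unless the Exponential Time Hypothesis fails, no polynomial algorithm approximates $d(\B,\B')$ within a factor $o(r/\log^2r)$.
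\end{itemize}
Both statements hold even if $\B$ and $\B'$ differ in the positions of at most $64$ edges. In the graphic case with $k=2$, the graph may be taken to be simple.
\end{theorem}

Our reduction builds one graph which works for every choice of $\C$, so it applies equally to the frame matroids between these two extremes. For $k=2$ the theorem is nearly best possible. In a bicircular matroid the distance is at most $r$ by \cite{BMS1}, so it is trivial to approximate it within a factor $r$. The same is true for graphs if Conjecture \ref{con-ham} holds.

\subsection{Two Related Problems}

A sequence of exchanges is {\bf $F$-avoiding} if it moves no element of $F$. Such sequences are an important tool in \cite{BMS2}, where it is shown that for two spanning trees one can always avoid a set $F$ which meets at most three vertices and is placed identically in the two pairs. For general $F$ we have the following.

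\begin{theorem}\label{the-avoid}
Given a simple graph, two partitions of it into two spanning trees, and a set $F$ of edges, it is PSPACE-complete to decide whether the partitions are joined by an $F$-avoiding sequence.
\end{theorem}

Thus it is PSPACE-complete to decide whether the weighted exchange distance of \cite{BMS1} is zero, even for graphs with weights $0$ and $1$.

Hanaka, Iwamasa, Kobayashi, Okada and Saito \cite{HIKOS} studied a different move, which we call a {\bf replacement}: in a sequence of disjoint bases, one element of one base is replaced by an element lying in none of them. They showed that the length of a shortest sequence of replacements is hard to approximate within a logarithmic factor. Their bases belong to different partition matroids, so the case of spanning trees of one graph, which motivated their work, is not covered. Our method settles it too.

\begin{theorem}\label{the-replace}
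There is a constant $c>0$ for which it is NP-hard to approximate, within a factor $c\log r$, the least number of replacements joining two given pairs of edge-disjoint spanning trees of a graph of rank $r$.
\end{theorem}

\subsection{Overview of the Proof of Theorem \ref{the-main}}

The proof in \cite{McG}, like those in \cite{Bla,FarRicSha}, deletes a vertex of small degree, replaces pairs of its edges by single edges, and {\it pulls back} a sequence of exchanges from the smaller matroid. Our construction resembles this reduction run in the opposite direction. Into certain edges we insert many vertices, each incident with three elements. A sequence which does not move those edges pulls back with no increase in length. On the other hand, a short sequence in the large graph leaves part of every subdivided edge untouched, and this restricts it severely. The subdivided edges resemble pieces of a wheel, and the idea of following the direction of the rim comes from the treatment of wheels in \cite{BMS1}.

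In Section \ref{sec-systems} we introduce {\it switching systems}, which are systems of inequalities in $0/1$ variables, in the spirit of the constraint logic of Hearn and Demaine \cite{HeaDem}. We represent such a system by a network with red and blue arcs. In Section \ref{sec-pullback} we show that changing one variable costs few exchanges. In Section \ref{sec-short} we show that a short sequence of exchanges can do nothing except change variables one at a time. Section \ref{sec-main} encodes satisfiability by a switching system. The last two sections prove Theorems \ref{the-avoid} and \ref{the-replace}.

\section{Bases and Orientations}

An orientation of a set $X\subseteq E(G)$ is {\bf functional} if every vertex of $G$ is the tail of exactly one edge of $X$. The tail of a loop is its vertex.

\begin{lemma}\label{lem-functional}
Let $\Omega=(G,\C)$ be a biased graph with $n$ vertices.
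\begin{itemize}
\item[i)] If $X$ has a functional orientation and every cycle in $X$ is a loop, then $X$ is a base of $M(\Omega)$, and $M(\Omega)$ has rank $n$.
\item[ii)] If $M(\Omega)$ has rank $n$, then every base has a functional orientation.
\end{itemize}
\end{lemma}

\begin{proof}
A set of edges is independent only if each component of its spanning subgraph has no more edges than vertices, so the rank is at most $n$. In i), each component has equally many edges and vertices. It therefore has exactly one cycle, which is a loop and so is unbalanced. In ii), each component of a base has exactly one cycle. Orient that cycle cyclically and the remaining edges towards it.
\end{proof}

\section{Switching Systems}\label{sec-systems}

Let $V$ be a finite set of variables. A {\bf constraint} is an inequality of one of the following five types, in which $x,y,z\in V$ are distinct:
\begin{gather*}
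0\le x+y\le1,\qquad 0\le x-z\le1,\qquad 0\le x+y-z\le1,\\
1\le x+y\le2,\qquad 1\le x+y+z\le2.
\end{gather*}
We write a constraint $c$ as
$$b_c\ \le\ \sum_{x\in P_c}x-\sum_{x\in Q_c}x\ \le\ b_c+1.$$
For each of the five types,
\begin{equation}\label{eqn-types}
1+|Q_c|+b_c\in\{1,2\}\qquad\text{and}\qquad |P_c|-b_c\in\{1,2\}.
\end{equation}

Suppose we have a set of constraints, each coloured red or blue. The {\bf red incidence graph} is the bipartite graph joining each red constraint to the variables it contains; all variables are vertices of it. The {\bf blue incidence graph} is defined likewise. We call the coloured constraints a {\bf switching system} if the following hold.
\begin{itemize}
\item[({\bf S1})] Both incidence graphs are forests.
\item[({\bf S2})] No two distinct variables lie in a common component of the red incidence graph and also in a common component of the blue one.
\end{itemize}
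A vector $\xi\in\{0,1\}^V$ is {\bf feasible} if it satisfies all the constraints. A {\bf switch} of $x$ changes one feasible vector into another by altering only the coordinate $x$. We write $\xi\sim\eta$ if $\xi$ can be turned into $\eta$ by a sequence of switches.

\subsection{The Network of a Switching System}

We construct a digraph with node set $W$ and arc set $A$. Each variable $x$ has two nodes $u_x,v_x$, called its {\bf junctions}. Each constraint $c$ has two nodes $s_c,t_c$ and an arc from $s_c$ to $t_c$. This arc is also denoted $c$, and it has the colour of the constraint.

For each variable $x$ we form a cycle $Z_x$. It starts at $u_x$, passes through the arcs of the red constraints containing $x$ in an arbitrary order, and reaches $v_x$. It then passes through the arcs of the blue constraints containing $x$, and returns to $u_x$. It traverses $c$ from $s_c$ to $t_c$ if $x\in P_c$, and from $t_c$ to $s_c$ if $x\in Q_c$. Consecutive items on this route are joined by new arcs, directed along the route, which we call the {\bf private arcs} of $x$. Those between $u_x$ and $v_x$ are red, and the others are blue. Thus $Z_x$ is the union of a red path and a blue path, and it has at least one private arc of each colour. We put $\sigma=|W|+|A|$.

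For $\varphi\in\mathbb Z^A$, a colour $\kappa$ and a node $w$, define
$$\out_\kappa(\varphi)(w)=\sum_{a\text{ leaves }w}(1-\varphi(a))+\sum_{a\text{ enters }w}\varphi(a),$$
where both sums are over the arcs of colour $\kappa$. When $\varphi\in\{0,1\}^A$, let $D(\varphi)$ be the orientation obtained by reversing the arcs with $\varphi(a)=1$. Then $\out_\kappa(\varphi)(w)$ is the number of arcs of colour $\kappa$ which leave $w$ in $D(\varphi)$.

For $\xi\in\mathbb Z^V$, define $\varphi_\xi\in\mathbb Z^A$ by putting $\varphi_\xi(a)=\xi_x$ for each private arc $a$ of $x$, and
$$\varphi_\xi(c)=\sum_{x\in P_c}\xi_x-\sum_{x\in Q_c}\xi_x-b_c$$
for each constraint $c$. Then $\xi$ is determined by $\varphi_\xi$, and $\xi$ is feasible exactly when $\varphi_\xi\in\{0,1\}^A$. In that case we write $D_\xi=D(\varphi_\xi)$.

A {\bf red component} is a component of the undirected graph formed by all of $W$ and the red arcs. Blue components are defined likewise. We write $\one_p$ for the unit vector with coordinate $p$.

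\begin{lemma}\label{lem-forest}
The red arcs form a forest, and so do the blue arcs. Moreover:
\begin{itemize}
\item[i)] A vector $\varphi\in\mathbb Z^A$ is determined by $\out_\red(\varphi)$ and $\out_\blue(\varphi)$.
\item[ii)] If two distinct nodes lie in a common red component and in a common blue component, then they are the junctions of one variable.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose there are $p$ red constraints, and the red incidence graph has $q$ edges. By ({\bf S1}) it has $|V|+p-q$ components. Consider the graph formed by the red arcs. It has $2|V|+2p$ nodes and $p+q+|V|$ arcs, and its components correspond to those of the red incidence graph. The number of arcs is thus the number of nodes minus the number of components, so this graph is a forest. The same holds for blue.

If two vectors have the same $\out_\red$ and $\out_\blue$, then their difference is a circulation on each of the two forests. It is therefore zero, which proves i).

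In ii), both nodes are incident with arcs of both colours, so both are junctions. Their variables lie in a common component of each incidence graph, and hence coincide by ({\bf S2}).
\end{proof}

\begin{lemma}\label{lem-switch}
Let $\xi\in\mathbb Z^V$ and $x\in V$.
\begin{itemize}
\item[i)] Increasing $\xi_x$ by one adds $\one_{v_x}-\one_{u_x}$ to $\out_\red(\varphi_\xi)$ and subtracts it from $\out_\blue(\varphi_\xi)$.
\item[ii)] If $\xi$ is feasible, then the out-degree $d(w)$ of a node $w$ in $D_\xi$ is $1$ or $2$, and does not depend on $\xi$. For a junction it is $1$.
\item[iii)] If a switch of $x$ turns $\xi$ into $\xi'$, then $Z_x$ is a directed cycle of $D_\xi$, and reversing it gives $D_{\xi'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Increasing $\xi_x$ by one raises $\varphi_\xi$ by one on the arcs which $Z_x$ traverses forwards, and lowers it by one on those it traverses backwards. In either case, an arc of colour $\kappa$ traversed from $w$ to $w'$ changes $\out_\kappa$ by $\one_{w'}-\one_w$. Summing along the red path and along the blue path gives i).

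For ii), a junction $w$ of $x$ has $d(w)=(1-\xi_x)+\xi_x=1$. For a constraint $c$,
\begin{align*}
d(s_c)&=1-\varphi_\xi(c)+\sum_{y\in P_c}\xi_y+\sum_{y\in Q_c}(1-\xi_y)=1+|Q_c|+b_c,\\
d(t_c)&=\varphi_\xi(c)+\sum_{y\in P_c}(1-\xi_y)+\sum_{y\in Q_c}\xi_y=|P_c|-b_c.
\end{align*}
Now use (\ref{eqn-types}).

For iii), we may assume by symmetry that $\xi'_x=\xi_x+1$. Both $\varphi_\xi$ and $\varphi_{\xi'}$ are $0/1$ vectors. Hence $\varphi_\xi$ is $0$ on the forward arcs of $Z_x$ and $1$ on its backward arcs, and the opposite holds for $\varphi_{\xi'}$. They agree elsewhere.
\end{proof}

\section{The Graph $G_m$ and the Pull-Back Operation}\label{sec-pullback}

Fix a switching system and integers $k,m\ge2$. We form an undirected graph $G_m$ from the network as follows. Replace each arc by a path with $m$ new {\bf inner vertices}. We call this path a {\bf chain}, and give it the colour of the arc. The $m-1$ edges of a chain which join two inner vertices are its {\bf interior edges}. Put a loop at each inner vertex, and at each node $w$ with $d(w)=1$. The edges described so far are the {\bf principal edges}. Finally, put $k-2$ further loops at every vertex, and divide these into sets $L_3,\dots,L_k$, each having one loop at each vertex.

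Let $M_m$ be the frame matroid of any biased graph on $G_m$. Note that $G_m^+$ is simple when $k=2$.

\subsection{The Base Sequences Representing a Feasible Vector}

Let $\xi$ be feasible, and direct each chain as its arc is directed in $D_\xi$. By Lemma \ref{lem-switch} ii), every vertex is then the tail of exactly two principal edges, which we call its {\bf out-edges}. A {\bf $\xi$-colouring} is a colouring of the principal edges with red and blue such that
\begin{itemize}
\item every vertex has one out-edge of each colour, and
\item every interior edge has the colour of its chain.
\end{itemize}
At most one out-edge of a vertex is interior, so $\xi$-colourings exist. We identify a $\xi$-colouring with the sequence $(B_1,B_2,L_3,\dots,L_k)$, where $B_1$ is the set of red edges and $B_2$ is the set of blue edges.

\begin{lemma}\label{lem-colouring}
Every $\xi$-colouring is a partition of $E(G_m)$ into $k$ bases of $M_m$. The rank of $M_m$ is $r=|W|+m|A|$.
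\end{lemma}

\begin{proof}
Each of the $k$ sets has a functional orientation. A cycle of $G_m$ which is not a loop is a union of chains. By Lemma \ref{lem-forest} it includes chains of both colours, and so it contains a red edge and a blue edge. Now apply Lemma \ref{lem-functional} i).
\end{proof}

Call a vertex {\bf free} (for $\xi$) if neither of its out-edges is interior. The free vertices are the nodes and the last inner vertex of each directed chain, so there are $\sigma$ of them. Interchanging the colours of the two out-edges of a free vertex turns one $\xi$-colouring into another. By Lemma \ref{lem-colouring} this is a symmetric exchange; we call it a {\bf local exchange}. Any two $\xi$-colourings differ only at free vertices, and are therefore joined by at most $\sigma$ local exchanges.

\subsection{Pulling Back from $G_2$}

Delete an inner vertex with its loops, and replace its two chain edges by a single edge. Doing this $m-2$ times in each chain reduces $G_m$ to $G_2$. Conversely, given a $\xi$-colouring of $G_2$, subdivide the interior edge of each chain $m-2$ times. Give the resulting edges the colour of the chain, and give the principal loops at the new vertices the other colour. We call the result the {\bf pull-back} of the colouring.

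The pull-back is a $\xi$-colouring of $G_m$, and the colours of the new edges depend neither on $\xi$ nor on the colouring. Hence, if two such colourings of $G_2$ differ by one symmetric exchange, so do their pull-backs.

\begin{lemma}\label{lem-upper}
Let $\B$ be a $\xi$-colouring and $\B'$ an $\eta$-colouring of $G_m$. If $\xi\sim\eta$, then $\B$ can be turned into $\B'$ by symmetric exchanges which move no interior edge. If, in addition, $\eta$ can be reached from $\xi$ by switching each variable at most twice, then $d(\B,\B')\le13\sigma$.
\end{lemma}

\begin{proof}
Both colourings are pull-backs, so we may assume that $m=2$. Suppose that we have reached a $\zeta$-colouring, and that the next switch is a switch of $x$, turning $\zeta$ into $\zeta'$. Let $Z$ be the cycle of $G_2$ corresponding to $Z_x$. By Lemma \ref{lem-switch} iii) it is directed, so each of its vertices has exactly one out-edge on $Z$. If $|Z_x|$ denotes the number of arcs of $Z_x$, then $Z$ has $2|Z_x|$ free vertices. Using at most that many local exchanges, we arrange that every edge of $Z$ has the colour of its chain.

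Now $Z$ consists of a red path and a blue path, which meet at $u_x$ and $v_x$. One of these junctions has a red out-edge on $Z$ and a blue loop. The other has a blue out-edge on $Z$ and a red loop. Interchange the colours of these two loops, and reverse the direction of $Z$. At each of the two junctions, the new out-edge on $Z$ has the opposite colour to the old one, and the loop has changed colour too. At every other vertex of $Z$, the new out-edge on $Z$ has the same colour as the old one. Thus we have a $\zeta'$-colouring. It differs from the previous colouring only on the two loops, so it is obtained by one symmetric exchange.

After the last switch we have an $\eta$-colouring, and at most $\sigma$ local exchanges turn it into $\B'$. No interior edge has been moved. Each arc lies on at most three of the cycles $Z_x$, and $2|V|\le|W|$. So if no variable is switched more than twice, the number of exchanges is at most
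$$2\sum_{x\in V}(2|Z_x|+1)+\sigma\ \le\ 12|A|+|W|+\sigma\ \le\ 13\sigma.\qedhere$$
\end{proof}

\section{Short Sequences of Exchanges}\label{sec-short}

We now prove a converse to Lemma \ref{lem-upper}. An arbitrary sequence of exchanges may pass through partitions which are not $\zeta$-colourings for any $\zeta$. We shall nevertheless read off a feasible vector from each of them, by counting edges.

\begin{theorem}\label{the-short}
Let $\B$ be a $\xi$-colouring and $\B'$ an $\eta$-colouring of $G_m$. Suppose that some sequence of symmetric exchanges in $M_m$ turns $\B$ into $\B'$, and that each chain has an interior edge which this sequence never moves. Then $\xi\sim\eta$.
\end{theorem}

\begin{proof}
Choose one such edge in each chain, and call it {\bf marked}. In every partition $(B_1,\dots,B_k)$ along the sequence, the marked edges of red chains lie in $B_1$, and those of blue chains lie in $B_2$. Deleting the marked edges from $G_m$ leaves one component for each node $w$. Let $U_w$ and $E_w$ be the vertex set and edge set of that component.

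For each partition along the sequence, choose a functional orientation of each of its bases, using Lemma \ref{lem-functional} ii). For $\B$ and $\B'$, use the orientations given by $D_\xi$ and $D_\eta$. Direct each arc of the network in the same way as the marked edge of its chain. This associates with each partition an orientation $D(\varphi)$, where $\varphi\in\{0,1\}^A$.

Exactly $|U_w|$ edges of $B_j$ have their tails in $U_w$. These are the edges of $B_j\cap E_w$, together with the marked edges of $B_j$ which leave $U_w$. Therefore
\begin{align}
\out_\red(\varphi)(w)&=|U_w|-|B_1\cap E_w|,\label{eqn-red}\\
\out_\blue(\varphi)(w)&=|U_w|-|B_2\cap E_w|,\label{eqn-blue}\\
0&=|U_w|-|B_j\cap E_w|\qquad(j\ge3).\label{eqn-other}
\end{align}

Let $\varphi$ and $\varphi'$ belong to two consecutive partitions, and suppose that $\varphi=\varphi_\zeta$ for a feasible vector $\zeta$. We claim that $\varphi'=\varphi_{\zeta'}$, where $\zeta'$ equals $\zeta$ or is obtained from it by a switch. The first and last partitions give $\varphi_\xi$ and $\varphi_\eta$, so the theorem will follow by induction.

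Let the exchange move $e\in E_w$ and $f\in E_{w'}$. If $w=w'$, then the right sides of (\ref{eqn-red}) and (\ref{eqn-blue}) do not change, and $\varphi'=\varphi$ by Lemma \ref{lem-forest} i).

Suppose $w\ne w'$. By (\ref{eqn-other}), the exchange is between $B_1$ and $B_2$; say $e\in B_1$ and $f\in B_2$. By (\ref{eqn-red}) and (\ref{eqn-blue}),
\begin{equation}\label{eqn-change}
\begin{aligned}
\out_\red(\varphi')-\out_\red(\varphi)&=\one_w-\one_{w'},\\
\out_\blue(\varphi')-\out_\blue(\varphi)&=\one_{w'}-\one_w.
\end{aligned}
\end{equation}
In any orientation, the sum of $\out_\red$ over a red component is the number of arcs in that component. So $w$ and $w'$ lie in a common red component, and for the same reason they lie in a common blue component. By Lemma \ref{lem-forest} ii), $\{w,w'\}=\{u_x,v_x\}$ for some variable $x$.

Let $\zeta'=\zeta+\one_x$ if $w=v_x$, and $\zeta'=\zeta-\one_x$ otherwise. By Lemma \ref{lem-switch} i) and (\ref{eqn-change}), the vectors $\varphi_{\zeta'}$ and $\varphi'$ have the same $\out_\red$ and $\out_\blue$. Hence $\varphi_{\zeta'}=\varphi'$ by Lemma \ref{lem-forest} i). Since $\varphi'$ is a $0/1$ vector, $\zeta'$ is feasible. This proves the claim.
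\end{proof}

\begin{lemma}\label{lem-lower}
Let $\B$ be a $\xi$-colouring and $\B'$ an $\eta$-colouring of $G_m$. If $\xi\not\sim\eta$, then $d(\B,\B')\ge(m-1)/2$.
\end{lemma}

\begin{proof}
A shorter sequence moves fewer than $m-1$ edges, so Theorem \ref{the-short} would apply to it.
\end{proof}

\section{The Proof of Theorem \ref{the-main}}\label{sec-main}

\subsection{The Switching System of a Formula}

Let $\Phi$ be a formula in conjunctive normal form on the unknowns $X_1,\dots,X_n$. We assume that each clause has three literals, involving three distinct unknowns, and that each unknown occurs. Deciding whether such a formula is satisfiable is NP-complete. If the Exponential Time Hypothesis holds, then by \cite{IPZ} there is $\delta_0>0$ such that it cannot be decided in time $O(2^{\delta_0h})$, where $h$ is the number of clauses.

We write $[z\le x]$ for the constraint $0\le x-z\le1$, and $[z\le x+y]$ for the constraint $0\le x+y-z\le1$. Note that the latter also includes the inequality $x+y\le z+1$.

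Our system has variables $p_i,\bar p_i$ for each unknown $X_i$, and variables $l_{j1},l_{j2},l_{j3},a_j,y_j$ for the $j$th clause. It has five further variables $g,z_1,z_2,z_3,z_4$. The red constraints are:
\begin{itemize}
\item $0\le p_i+\bar p_i\le1$, for each $i$;
\item $[l_{js}\le p_i]$ if the $s$th literal of clause $j$ is $X_i$, and $[l_{js}\le\bar p_i]$ if it is $\neg X_i$;
\item $[g\le y_j]$, for each $j$;
\item $[z_2\le z_1]$ and $[z_4\le z_3]$.
\end{itemize}
The blue constraints are:
\begin{itemize}
\item $[a_j\le l_{j2}+l_{j3}]$ and $[y_j\le l_{j1}+a_j]$, for each $j$;
\item $[z_1\le z_4+g]$ and $[z_3\le z_2]$.
\end{itemize}

Both incidence graphs are forests. Apart from single variables, the components of the red one have the variable sets
$$\{p_i,\bar p_i\}\cup\{l_{js}\mid\text{literal $s$ of clause $j$ involves }X_i\},$$
$$\{g,y_1,\dots,y_h\},\qquad\{z_1,z_2\},\qquad\{z_3,z_4\}.$$
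Those of the blue one have the variable sets
$$\{l_{j1},l_{j2},l_{j3},a_j,y_j\},\qquad\{g,z_1,z_4\},\qquad\{z_2,z_3\}.$$
The three unknowns of a clause are distinct, so a red set and a blue set share at most one variable. Thus we have a switching system. It has $O(h)$ variables and constraints, so $\sigma=O(h)$.

Let $\xi$ be the zero vector. Let $\eta$ be the vector which is $1$ on $z_1,\dots,z_4$ and $0$ elsewhere. Both are feasible.

\begin{lemma}\label{lem-sat}
If $\Phi$ is satisfiable, then $\eta$ can be reached from $\xi$ by switching each variable at most twice. Otherwise, $\xi\not\sim\eta$.
\end{lemma}

\begin{proof}
Suppose we have a satisfying assignment. For each $i$, switch $p_i$ to $1$ if $X_i$ is true, and switch $\bar p_i$ to $1$ otherwise. For each $j$, choose one true literal of clause $j$, say the $s$th. Switch $l_{js}$ to $1$, then $a_j$ if $s\ne1$, and then $y_j$. Next switch $g$ to $1$. Now switch $z_1,z_2,z_3,z_4$ to $1$, in this order. After these four switches, $z_4+g-z_1$ takes the values $0,0,0,1$ respectively. Finally, undo the switches of all variables other than $z_1,\dots,z_4$, in reverse order. All the constraints hold at every step, and we arrive at $\eta$.

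Conversely, suppose $\xi\sim\eta$, and consider the first vector in the sequence in which some $z_i$ equals $1$. The other three of these variables are then $0$. Since $z_4\le z_3\le z_2\le z_1$, we have $i=1$. The constraint $[z_1\le z_4+g]$ now gives $g=1$. Hence $y_j=1$ for every $j$, and so for every $j$ some $l_{js}$ equals $1$. Let $X_i$ be true exactly when $p_i=1$. By the first two families of red constraints, each literal with $l_{js}=1$ is true. Thus $\Phi$ is satisfiable.
\end{proof}

\subsection{Choosing the Two Partitions}

We choose a $\xi$-colouring $\B$ and an $\eta$-colouring $\B'$ of $G_m$ as follows. The orientations $D_\xi$ and $D_\eta$ differ only on the cycles $Z_{z_1},\dots,Z_{z_4}$. Together these cycles have sixteen nodes, namely eight junctions and the ends of four constraints. Every other node has the same out-edges in both orientations, and we colour them in the same way in $\B$ and $\B'$. At each inner vertex, in both colourings, we give the out-edge along the chain the colour of the chain. At the sixteen nodes we choose arbitrarily.

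Then $\B$ and $\B'$ can differ only on principal edges incident with the sixteen nodes. A node is incident with at most four principal edges, so they differ on at most $64$ edges.

\subsection{The Final Step}

For every choice of balanced cycles, Lemmas \ref{lem-upper}, \ref{lem-lower} and \ref{lem-sat} show that, when $m\ge3$,
\begin{equation}\label{eqn-gap}
\begin{cases}
d(\B,\B')\le13\sigma&\text{if $\Phi$ is satisfiable,}\\
d(\B,\B')\ge m/3&\text{otherwise.}
\end{cases}
\end{equation}
In particular, this holds in the graphic matroid of $G_m^+$ and in the bicircular matroid of $G_m$. The rank satisfies $m\le r\le m\sigma$, and clearly $\sigma\ge4$.

To prove a), let $m=\sigma^{\lceil3/\epsilon\rceil}$. The construction takes polynomial time, and $r^\epsilon\ge\sigma^3$. Hence
$$13\sigma\le r^\epsilon\qquad\text{and}\qquad r^{1-\epsilon}\le m\sigma/\sigma^3<m/3.$$
So a) follows from (\ref{eqn-gap}).

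To prove b), suppose that such an algorithm exists. Fix $\delta>0$ and let $m=\lceil2^{\delta\sigma}\rceil$. Then $\log_2r\ge\delta\sigma$, so the ratio of the two bounds in (\ref{eqn-gap}) is
$$\frac{m}{39\sigma}\ \ge\ \frac{r}{39\sigma^2}\ \ge\ \frac{\delta^2r}{39\log_2^2r}.$$
For all large formulas the algorithm therefore decides satisfiability. It does so in time $2^{O(\delta h)}$, where the constant implied in the exponent does not depend on $\delta$. For small $\delta$ this contradicts the Exponential Time Hypothesis. This completes the proof of Theorem \ref{the-main}. \qed

\section{The Proof of Theorem \ref{the-avoid}}

The problem is in PSPACE by Savitch's theorem, since the exchanges can be guessed one at a time. For hardness we use constraint logic. An {\bf AND/OR graph} is a loopless cubic graph with edge weights $1$ and $2$, in which the weights at each vertex are either $1,1,2$ (an AND vertex) or $2,2,2$ (an OR vertex). An orientation is {\bf legal} if the edges entering each vertex have total weight at least $2$.

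\begin{theorem}[Hearn, Demaine \cite{HeaDem}]\label{the-ncl}
Given two legal orientations of an AND/OR graph, it is PSPACE-complete to decide whether one can be turned into the other by reversing one edge at a time, keeping the orientation legal.
\end{theorem}

Given an AND/OR graph, take a variable $x_{ve}$ for each vertex $v$ and each edge $e$ at $v$. We impose the following constraints.
\begin{itemize}
\item For each edge $e=uv$, the red constraint $0\le x_{ue}+x_{ve}\le1$.
\item For each AND vertex $v$, with $e$ its edge of weight $2$, the blue constraint $1\le x_{ve}+x_{vf}\le2$ for each of its other two edges $f$.
\item For each OR vertex $v$ with edges $e,f,f'$, the blue constraint $1\le x_{ve}+x_{vf}+x_{vf'}\le2$.
\end{itemize}
Both incidence graphs are forests. The components of the red one correspond to the edges, and those of the blue one to the vertices. So ({\bf S2}) holds, and we have a switching system.

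Say that a feasible vector {\bf supports} an orientation if $e$ enters $v$ whenever $x_{ve}=1$. Every feasible vector supports at least one orientation, and all the orientations it supports are legal. Every legal orientation is supported by some feasible vector, which is easy to find.

\begin{lemma}\label{lem-ncl}
Let $\xi$ and $\eta$ be feasible vectors supporting the orientations $O$ and $O'$. Then $\xi\sim\eta$ if and only if $O$ can be turned into $O'$ as in Theorem \ref{the-ncl}.
\end{lemma}

\begin{proof}
Two orientations supported by the same vector differ only on edges whose two variables are $0$, and these edges may be reversed one at a time. If two feasible vectors differ by a switch, then any orientation supported by the larger is also supported by the smaller. This proves the ``only if'' part.

For the converse, we first note that any two feasible vectors supporting the same orientation are joined by switches. The red constraints hold automatically as long as we use only variables of entering edges, so each vertex may be treated separately. At an AND vertex we can raise all such variables to $1$. At an OR vertex, the possible choices are the sets of one or two entering edges, and any two of these are joined by adding or removing one edge at a time.

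Now suppose two legal orientations differ on a single edge $e$. Each end of $e$ has entering weight at least $2$ without $e$, because $e$ leaves it in one of the two orientations. So some feasible vector, with both variables of $e$ equal to $0$, supports both orientations. The ``if'' part follows.
\end{proof}

Take $k=m=2$, and let $F$ be the set of interior edges of $G_2$. In the graphic matroid of the simple graph $G_2^+$, Lemma \ref{lem-upper} and Theorem \ref{the-short} show that a $\xi$-colouring and an $\eta$-colouring are joined by an $F$-avoiding sequence exactly when $\xi\sim\eta$. Theorem \ref{the-avoid} now follows from Lemma \ref{lem-ncl} and Theorem \ref{the-ncl}. \qed

\section{The Proof of Theorem \ref{the-replace}}

Following \cite{HIKOS}, we reduce from set cover. Let $S_1,\dots,S_q$ be non-empty sets with union $U$, and let $\tau$ be the least number of them which cover $U$. Put $m=q+|U|+\sum_i|S_i|$. By Raz and Safra \cite{RazSaf}, there is $c_0>0$ such that it is NP-hard to approximate $\tau$ within a factor $c_0\log m$. We shall again use long chains, but this time their edges alternate in colour.

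\subsection{The Construction}

Start with a directed path $s_1s_2\cdots s_q$. At each $s_i$ attach a directed path which passes first through $m$ new {\it inner vertices}, and then through new vertices $t_{iu}$, one for each $u\in S_i$. The $m+1$ edges of this path which meet inner vertices form {\it chain $i$}. So far we have a tree directed away from $s_1$. Add the elements of $U$ as vertices, with an arc from each $t_{iu}$ to $u$. Add loops so that every vertex has exactly two out-edges. In particular, each $u\in U$ has two loops. Finally, add one extra loop at $s_1$. Let $G$ be the underlying graph. We work in the graphic matroid of $G^+$, whose rank $r$ is bounded by a polynomial in $m$.

Leave the extra loop unused. Colour the other edges so that each vertex has one red and one blue out-edge, and so that the colours alternate along each chain. The digraph has no directed cycles other than loops. A cycle in a functionally oriented set is always directed, so by Lemma \ref{lem-functional} the two colour classes form a pair $\B$ of disjoint bases. Let $\B'$ be obtained by interchanging the colours of the two loops at each $u\in U$. Let $\ell$ be the least number of replacements which turn $\B$ into $\B'$. Theorem \ref{the-replace} follows from the next two lemmas, which show that $\ell/m$ is within a constant factor of $\tau$.

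\begin{lemma}
$\ell\le8m\tau$.
\end{lemma}

\begin{proof}
At each stage one vertex, the {\it current} vertex, will have three out-edges, of which one is unused. Initially it is $s_1$. To {\it advance} along a used arc $e$ from the current vertex $v$ to a vertex $w$, replace $e$ in its colour class by the unused edge, and reverse $e$. Now $w$ is current and $e$ is unused. To {\it retreat}, undo this step. When $u\in U$ is current, three replacements among its three out-edges interchange the colours of its loops and leave the same edge unused.

Take a cover by $\tau$ sets. Choose a tree directed away from $s_1$ which reaches all of $U$ and uses only the chains of those sets. Traverse it depth first by advancing and retreating, and interchange the loops at each $u\in U$. This turns $\B$ into $\B'$ in at most
$$2\Big(q+(m+1)\tau+2\sum_i|S_i|\Big)+3|U|\ \le\ 8m\tau$$
steps.

Both colour classes are functionally oriented at all times. By Lemma \ref{lem-functional}, it remains to check that no directed cycle other than a loop is ever monochromatic. At any time, the reversed arcs form a path $P$ from $s_1$ to the current vertex. Apart from its loops, $G-U$ is a tree, so such a cycle passes through some $u\in U$. It leaves $u$ along a reversed arc, so $u$ is current. It enters $u$ from some $t_{iu}$, where $P$ does not use chain $i$. Following the cycle backwards from $t_{iu}$, we see that it contains all of chain $i$. That chain has its original colouring, which uses both colours.
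\end{proof}

\begin{lemma}
$\ell\ge m\tau/4$.
\end{lemma}

\begin{proof}
Take a sequence of $\ell$ replacements. Call an inner vertex {\it untouched} if none of its three edges takes part in any of them. Let $I$ be the set of indices $i$ for which chain $i$ has no untouched vertex. A replacement involves two edges, and so touches at most four inner vertices. Thus $\ell\ge m|I|/4$, and it suffices to show that the sets $S_i$, $i\in I$, cover $U$.

Suppose $u$ is not covered. For each $i$ with $u\in S_i$, choose an untouched vertex $w_i$ of chain $i$, and let $e_i$ be the arc entering $w_i$ in the original digraph. Because the colours alternate, $e_i$ has the same colour as the loop at $w_i$, and this remains so throughout. Hence $w_i$ is never the tail of $e_i$ in a functional orientation of either base.

Let $T$ be the set of vertices on the directed paths from the vertices $w_i$ to $u$ in the original digraph. The edges incident with $T$ are the edges $e_i$ and the $2|T|$ original out-edges of the vertices of $T$. At every stage, in functional orientations of the two bases, exactly $2|T|$ edges have their tails in $T$, and no $e_i$ is among them. So all $2|T|$ original out-edges are in use at every stage. Consequently none of them is ever replaced, and the loops at $u$ keep their colours. This is a contradiction.
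\end{proof}

\end{document}
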